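\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title{Spectral curve duality, touching boundaries, and maps with simple faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count maps of arbitrary genus all of whose faces are simple polygons, with control of the face degrees and with any number of simple boundaries that may touch each other. Their generating functions are finite sums built from the fully simple correlators, and they are rational on the $x$--$y$ dual spectral curve. As a corollary, the closed $2$-cell embeddings in any orientable surface with face degrees, or vertex degrees, in a finite set have an algebraic generating function.
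\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about maps in which no face visits a vertex twice. On the sphere these are the nonseparable maps enumerated by Tutte~\cite{Tut63}. On a general surface they are the \emph{closed $2$-cell}, or \emph{strong}, embeddings of topological graph theory. The planar enumeration is a substitution, because a planar face that touches itself cuts off a piece of the map. In positive genus a face can also touch itself around a handle, and then nothing is cut off.

Borot and Garcia-Failde~\cite[Section~1]{BG20} single out this kind of self-contact as the harder one, and pass to an intermediate problem in which only the boundaries have to be simple. If the boundaries are also pairwise disjoint, the maps are called \emph{fully simple}. These were counted for planar triangulations and quadrangulations in~\cite{Kri07,BF18}, and in general by topological recursion in~\cite{BCG21,BDKS23,ABDKS24}. For simple boundaries that may touch, the cylinder is treated in~\cite{BG20}, and we know of no result for general topology. For maps with simple faces in positive genus there are asymptotic results, in which short non-contractible curves are shown to be rare~\cite{BW88,BGR94,CFGMN11,FKMS18}, and computer enumerations~\cite{Sul17}. To our knowledge, no exact enumeration for general genus and face degrees has been published.

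We solve both problems at once. The faces that touch themselves are removed by inclusion--exclusion, and what remains of the surface is a collection of fully simple maps. The resulting infinite sum can be evaluated in every genus by inverting two finite matrices, which do not depend on the genus. We use Tutte's substitution, the cutting of a map at its boundary contacts from~\cite{BG20,BCDG19}, and a reduction to finitely many shapes in the spirit of~\cite{CMS09}.

\subsection{Two kinds of maps}

\subsubsection{Ordinary and fully simple maps}

Fix $d\geq 3$. A \emph{map of type $(g,n)$}, $n\geq 1$, is a connected graph with at least one edge, cellularly embedded in a closed oriented surface $\Sigma$ of genus $g$, with $n$ labeled faces called \emph{boundaries}. Each boundary has a root corner. The other faces are \emph{inner} and have degree at most $d$. Loops and multiple edges are allowed, and maps are considered up to orientation-preserving homeomorphism.

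A face is \emph{simple} if its corners lie at pairwise distinct vertices. A map is \emph{fully simple} if all corners of all its boundaries lie at pairwise distinct vertices.

Give weight $t_k$ to each inner face of degree $k$. Let $F_\ell$ be the generating series of all maps of type $(0,1)$ with boundary degree $\ell$, and let $F_0=1$. Let $H_{h;\ell_1,\dots,\ell_b}$ be the generating series of fully simple maps of type $(h,b)$ with boundary degrees $\ell_1,\dots,\ell_b$. We set
\[
W(x)=\sum_{\ell\geq0}F_\ell\, x^{-\ell-1},\qquad
X_{h,b}(w_1,\dots,w_b)=\sum_{\ell_1,\dots,\ell_b\geq1}H_{h;\ell_1,\dots,\ell_b}\prod_{i=1}^b w_i^{\ell_i-1}.
\]

\subsubsection{Reduced maps}

Choose a point in each inner face and join it to the corners of that face by otherwise disjoint arcs, the \emph{spokes}. Two spokes of a face that end at the same vertex form a simple closed curve, called a \emph{noose}. Thus an inner face is simple exactly when it has no noose. A disc in $\Sigma$ is \emph{empty} if it contains no boundary face, and a noose is \emph{trivial} if it bounds an empty disc. A map is \emph{reduced} if it has no trivial noose.

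\begin{definition}
We put
\begin{equation}\label{eq:Y}
Y_{g,n}=\sum u^{\#\{\text{non-simple inner faces}\}}\prod_{f\ \mathrm{inner}}s_{\deg f}\prod_{i=1}^n w_i^{\ell_i}.
\end{equation}
The sum runs over the reduced maps of type $(g,n)$ in which each boundary is simple, and $\ell_1,\dots,\ell_n$ are the boundary degrees. Different boundaries may share vertices and edges.
\end{definition}

The weights $s_k$ and $t_k$ are related throughout by
\begin{equation}\label{eq:st}
s_k=\sum_{l=k}^{d}t_l\,[x^{-l}]\,W(x)^k,\qquad 1\leq k\leq d,
\end{equation}
and $s_k=0$ for $k>d$. The linear part of~\eqref{eq:st} is unitriangular, so $\Q[[s]]=\Q[[t]]$.

\subsection{The dual spectral curve}

Let $V'(x)=x-\sum_{k=1}^d t_kx^{k-1}$ and $x(z)=z+\alpha+R/z$. Here $\alpha,R\in\Q[[t]]$, with constant terms $0$ and $1$, are determined by
\begin{equation}\label{eq:aR}
[z^0]\,V'(x(z))=0,\qquad [z^{-1}]\,V'(x(z))=1 .
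\end{equation}
Let $w(z)=z^{-1}+O(z^{-2})$ be the part of $V'(x(z))$ with negative powers of $z$. The classical solution of Tutte's equation is $W(x(z))=w(z)$, see~\cite[Chapter~3]{Eyn16}.

Equations~\eqref{eq:aR} can be solved rationally for $t_1$ and $t_2$. Hence $\alpha,R-1,t_3,\dots,t_d$ is another system of formal coordinates, and the rational function field
\[
\K=\Q(\alpha,R,t_3,\dots,t_d)
\]
contains all $t_k$, $F_\ell$ and $s_k$.

\begin{definition}
A series in $\Q[u][[t,w_1,\dots,w_n]]$ is \emph{rational} if the substitution $w_i=w(z_i)$ turns it into the expansion in $1/z_1,\dots,1/z_n$ of an element of $\K(u,z_1,\dots,z_n)$.
\end{definition}

Fully simple maps are governed by the curve with the roles of $x$ and $w$ exchanged.

\begin{theorem}[\cite{BG20,BCG21,BDKS23,ABDKS24}]\label{thm:FS}
With $w_i=w(z_i)$ we have
\[
X_{0,1}=x(z_1)-\frac1{w_1},\qquad
X_{0,2}=\frac{1}{w'(z_1)w'(z_2)(z_1-z_2)^2}-\frac1{(w_1-w_2)^2}.
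\]
For $2h-2+b>0$, the differential $X_{h,b}\,dw_1\cdots dw_b$ is the expansion at $z_i=\infty$ of the differential produced by topological recursion on $\big(\mathbb{C}P^1,w,x,dz_1dz_2/(z_1-z_2)^2\big)$, with residues taken at the zeroes of $dw$.
\end{theorem}

The first two formulas are from~\cite{BG20}. The version in~\cite{ABDKS24} covers general $t_1,\dots,t_d$, which we need because~\eqref{eq:st} produces a nonzero $t_1$ even when $s_1=s_2=0$. For indeterminate $t_k$ the zeroes of $dw$ are simple and differ from those of $dx$, and a sum of residues over all of them is Galois invariant. Therefore \emph{every $X_{h,b}$ is rational}.

\subsection{Rationality}

Our main result is the following.

\begin{theorem}\label{thm:main}
For all $g\geq0$ and $n\geq1$ the series $Y_{g,n}$ is rational. It is given by the finite sum~\eqref{eq:final}.

Moreover, there are two series $\delta_1,\delta_2\in\Q[u][[t]]$ with constant term $1$, independent of $g$ and $n$, with the following property. The coefficient of each monomial $w_1^{\ell_1}\cdots w_n^{\ell_n}$ in $Y_{g,n}$ is a polynomial over $\Q$ in $u$, the $s_k$, finitely many $H_{h;k_1,\dots,k_b}$, and $\delta_1^{-1}$, $\delta_2^{-1}$.
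\end{theorem}

\begin{remark}
The two problems above are the cases $u=0$ and $u=1$. At $u=0$ we count the maps all of whose faces are simple, with weights $s_k$. At $u=1$, by Proposition~\ref{prop:subst}, we count the maps with simple boundaries and arbitrary inner faces, with weights $t_k$. These are the \emph{simple maps} of~\cite{BG20}.
\end{remark}

\begin{remark}
The theorem concerns orientable surfaces and bounded inner degrees. It expresses $Y_{g,n}$ through the output of topological recursion. We do not claim that the $Y_{g,n}$ satisfy that recursion themselves.
\end{remark}

The first denominator is easy to write down. Let
\begin{equation}\label{eq:D}
\sD(w_1,w_2)=\sum_{p,q\geq1}H_{0;p+q}\,w_1^pw_2^q=1+w_1w_2\,\frac{x(z_1)-x(z_2)}{w_1-w_2},
\end{equation}
where the second equality follows from Theorem~\ref{thm:FS}. Define matrices with indices $1\leq p,q\leq d-1$ by
\begin{equation}\label{eq:BS}
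\sB_{pq}=[w_1^pw_2^q]\,\frac{\sD}{1-\sD},\qquad
\sS_{pq}=(u-1)s_{p+q},\qquad
\widehat\sB=\sB(1-\sS\sB)^{-1}.
\end{equation}
Then $\delta_1=\det(1-\sS\sB)$. The second denominator is a similar determinant, defined in Section~\ref{sec:chains}.

\subsection{Generating functions of closed 2-cell embeddings}

Let $C_g(s_1,\dots,s_d)$ count the maps on the closed oriented surface of genus $g$ that are rooted at a corner and have only simple faces, with weight $s_k$ for every face of degree $k$. The analogue for unrestricted maps of the next statement goes back to Bender and Canfield~\cite{BC91}, who counted them by edges.

\begin{theorem}\label{thm:closed}
For every $g$ the series $C_g$ is a rational function of $\alpha,R,t_3,\dots,t_d$. In particular, it is algebraic over $\Q(s_1,\dots,s_d)$, and it stays algebraic when any of the $s_k$ are set to zero. The same holds if the weights record vertex degrees instead of face degrees.
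\end{theorem}

\begin{proof}
Regarding the root face as a boundary gives $C_g=\sum_k s_k\,[w_1^k]\,Y_{g,1}|_{u=0}$. This lies in $\K$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:closure}. The $s_k$ are $d$ algebraically independent elements of $\K$, so $\K$ is a finite extension of $\Q(s)$. To set $s_k=0$ in a polynomial equation for $C_g$, first divide the equation by the largest possible power of $s_k$.

Finally, all faces are simple exactly when no two corners share both their vertex and their face. This condition is invariant under duality of maps.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:frames} proves the substitution~\eqref{eq:st} and writes $Y_{g,n}$ as an infinite sum of products of fully simple series. Section~\ref{sec:sum} evaluates this sum and proves Theorem~\ref{thm:main}. Section~\ref{sec:example} contains an example on the torus.

\section{Substitution and frames}\label{sec:frames}

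\subsection{Removing the trivial nooses}

\begin{proposition}\label{prop:subst}
Fix the type and the boundary degrees, and consider either the maps with simple boundaries or the fully simple maps. The generating series of this class with weights $t_k$ equals the generating series of its reduced members with weights $s_k$.
\end{proposition}

\begin{proof}
Since $n\geq1$, a noose bounds at most one empty disc. We claim that the maximal empty discs bounded by nooses have disjoint interiors and share no spoke.

Let $D$ and $D'$ be empty discs bounded by nooses. If the nooses have at most one common point, then each of them lies on one side of the other, apart from that point. So $D$ and $D'$ are nested or have disjoint interiors.

Otherwise both nooses pass through the same vertex $v$ and the same face $f$. Order the spokes from $v$ to $f$ cyclically around $v$. Each of $D,D'$ is a union of consecutive empty discs bounded by neighboring spokes. Such discs cannot close up around $v$, since they would cover $\Sigma$. Hence, if $D$ and $D'$ overlap or share a spoke, their union is again an empty disc bounded by a noose. This proves the claim.

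Erase all edges and vertices inside the maximal discs, keeping the vertices on their nooses. No edge of a boundary is erased. Each disc held a planar map attached in a corner of an inner face of the remaining map. Different discs give different corners, because they share no spoke. The remaining map is reduced, by maximality.

Conversely, take a reduced map and insert in each corner of each inner face a map of type $(0,1)$, or nothing. A noose of the result either lies in one of the inserted discs, or deforms to a noose of the reduced map and is nontrivial. So the inserted discs are the maximal ones, and the two constructions are inverse to each other. Summing over the insertions in a face of degree $k$ gives $\sum_l t_l[x^{-l}]W(x)^k=s_k$.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} of type $(g,n)$ is a finite family of polygons, called \emph{tiles}, drawn on $\Sigma$. The tiles are disjoint, except that several corners, of one tile or of different tiles, may lie at the same vertex. There are $n$ labeled \emph{boundary tiles}, which are simple and have a root corner. The other tiles are \emph{marked} and have at most $d$ sides.

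Nooses of marked tiles and empty discs are defined as for maps. A frame is \emph{admissible} if every marked tile has a noose and none of these nooses is trivial.
\end{definition}

The components of the complement of the tiles are the \emph{regions}. A region $\rho$ is the interior of a compact surface of some genus $h$. Its boundary circles, the \emph{holes}, are cyclic sequences of sides of tiles, of lengths $\ell_1,\dots,\ell_b$. We write $H_\rho=H_{h;\ell_1,\dots,\ell_b}$.

A frame is a finite combinatorial object. It consists of the set of corners, their cyclic orders around tiles and around vertices, the labels and roots, the grouping of holes into regions, and the genera of the regions. Its automorphisms are the permutations of the corners that preserve these data.

\begin{proposition}\label{prop:frames}
We have
\begin{equation}\label{eq:frames}
Y_{g,n}=\sum_{\Phi}\frac1{|\Aut\,\Phi|}\ \prod_{i=1}^n w_i^{\ell_i}\prod_{f\ \mathrm{marked}}(u-1)s_{\deg f}\ \prod_{\rho}H_\rho ,
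\end{equation}
where the sum runs over the admissible frames of type $(g,n)$, and $\ell_i$ is the degree of the $i$-th boundary tile.
\end{proposition}

\begin{proof}
Expand the power of $u$ in~\eqref{eq:Y} as $\sum_A(u-1)^{|A|}$, over all sets $A$ of non-simple inner faces. Declare the boundaries and the faces in $A$ to be tiles. An edge with tiles on both sides is widened to a digon. This gives an admissible frame $\Phi$.

The tile corners at a vertex divide its neighborhood into sectors. Remove the open tiles and split each such vertex into one vertex for each sector. This leaves a map in every region, whose boundaries are the holes. It is fully simple, because each new vertex has exactly one boundary corner. A widened edge becomes the one-edge map, which is counted by $H_{0;2}$.

Conversely, glue fully simple maps into the regions of an admissible frame. Their boundary corners lie at distinct vertices, so the corners of the tiles are identified exactly as the frame prescribes. The resulting rooted map has no automorphisms. Hence the pairs (map, $A$) with frame $\Phi$ are the orbits of a free action of $\Aut\,\Phi$ on the fillings.

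We claim that the glued map is reduced if and only if all the fillings are reduced. A trivial noose in a filling remains trivial after gluing. Conversely, let $\gamma$ be a trivial noose of the glued map, bounding the empty disc $D$. By admissibility its face is not marked, so $\gamma$ meets no open tile. The disc $D$ contains no boundary tile. It contains no marked tile either, since a noose of that tile would lie in $D$ and be trivial. So the part of $D$ near the vertex of $\gamma$ lies in one sector, and $\gamma$ is a trivial noose of a filling. This proves the claim.

By Proposition~\ref{prop:subst}, the reduced fillings of $\rho$ with weights $s_k$ have generating series $H_\rho$.
\end{proof}

\section{Summation over frames}\label{sec:sum}

The sum~\eqref{eq:frames} is infinite for two reasons. Many marked tiles can run parallel to each other, and boundary tiles can be long and touch many times. We sum these families and then show that finitely many shapes remain.

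\subsection{Parallel marked tiles}\label{sec:chains}

If a marked tile has $\nu$ nooses, choose one of them and multiply the weight by $1/\nu$. Summing over the choices leaves~\eqref{eq:frames} unchanged. From now on frames carry these choices, and the chosen nooses are called \emph{loops}. Loops meet only at their base vertices.

A loop cuts its tile into two \emph{halves}, each with between $1$ and $d-1$ sides. The corners of a half other than the two that were cut are its \emph{inner corners}.

Puncture $\Sigma$ once in each boundary tile, and call the components of the complement of the loops \emph{cells}. A cell contains one half for each side of a loop on its border, and no other part of a marked tile. We single out three configurations.
\begin{itemize}
\item A \emph{bigon} is an unpunctured disc cell bordered by two sides of loops.
\item A \emph{tube} is an unpunctured annular cell, each end of which is bordered by a single side of a loop.
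\item A \emph{bead} is a base vertex, together with its loops, such that the loops form a sequence $\gamma_0,\dots,\gamma_k$, $k\geq0$, with bigons between consecutive loops and tubes on the outer sides of $\gamma_0$ and $\gamma_k$.
\end{itemize}
A \emph{run} is a maximal sequence of bigons in which consecutive ones share a loop. A \emph{chain} is a maximal alternating sequence $T_0,N_1,T_1,\dots,N_r,T_r$ of tubes and beads, with $r\geq0$. Neither can close up cyclically, since it would then fill an open and closed subset of $\Sigma$ without punctures.

\begin{lemma}\label{lem:runs}
Fix an admissible frame outside a run, and fix the numbers $p,q$ of sides of the first and last halves in the run. The total weight of the regions in the run and of the tiles between its bigons, summed over all possibilities, is $\widehat\sB_{pq}$. The weights and the admissibility of all other tiles do not depend on the possibility chosen.
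\end{lemma}

\begin{proof}
A bigon is a disc with two corners at the base vertex, and each of its two halves runs from one of these corners to the other. Suppose an inner corner of a half lies at the base vertex, or two inner corners of a half lie at the same vertex. Then the tile has a noose inside the disc, and this noose is trivial.

So, in an admissible frame, the inner corners of each half lie at distinct vertices inside the bigon. Such a half adds no noose to its tile. In particular, a tile between two bigons has $\nu=1$, and its weight is $\sS_{p'q'}$ if its halves have $p'$ and $q'$ sides.

The two halves in a bigon may touch at some inner corners. By planarity they do so in the same order along both, and they cut the bigon into a nonempty sequence of disc regions, each bordered by one path from each half. By~\eqref{eq:D} and~\eqref{eq:BS}, a bigon therefore contributes an entry of $\sB$. A run contributes the $(p,q)$ entry of $\sB+\sB\sS\sB+\cdots=\widehat\sB$.

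Changing the content of the run changes neither the topology outside it nor the identifications among the other corners.
\end{proof}

The \emph{type} of a tube is the tube taken on its own, as an annulus with ordered ends and one base point on each end, together with its two halves, the identifications of their corners, and its regions. There are finitely many types, since the halves have fewer than $d$ sides and all regions are planar. Let $\sT$ be the diagonal matrix, indexed by types, whose entries are the products of the weights $H_\rho$ of the regions.

Given two types $T,T'$, join the second end of $T$ to the first end of $T'$ by a bead, keeping the two outer base points distinct. Let the halves at the joined ends have $p$ and $q$ sides. By Lemma~\ref{lem:runs}, the total weight of the possible beads is
\begin{equation}\label{eq:N}
\sN_{T,T'}=\frac{\sS_{pq}}{\nu}+\frac{(\sS\widehat\sB\sS)_{pq}}{\nu_1\nu_2}.
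\end{equation}
The first term is the bead with one loop, whose tile has $\nu$ nooses. The second term collects the beads with several loops, whose first and last tiles have $\nu_1$ and $\nu_2$ nooses. A term is omitted if one of these nooses bounds a disc in the resulting annulus. The numbers $\nu,\nu_1,\nu_2$ and the omissions depend only on $T$ and $T'$. We put
\[
\widehat\sN=\sN\sT\sN\,(1-\sT\sN)^{-1},\qquad \delta_2=\det(1-\sT\sN).
\]
The entries of $\sS$ and $\sN$ vanish at $t=0$, so $\delta_1$ and $\delta_2$ have constant term $1$.

\begin{lemma}\label{lem:chains}
Consider a chain with at least two beads in an admissible frame. Fix its first and last tubes, of types $T$ and $T'$, and everything outside the chain. The total weight of the beads and of the intermediate tubes, summed over all possibilities with at least two beads, is $\widehat\sN_{T,T'}$. The weights and the admissibility of all other tiles do not depend on the possibility chosen.
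\end{lemma}

\begin{proof}
The vertex of a bead is surrounded by its own bigons and its two tubes. Hence it differs from all other base vertices, and it is touched only by halves lying in these cells.

Consider a bead $N_j$. Since $r\geq2$, at least one of the far ends of $T_{j-1}$ and $T_j$ is a bead. So the two far base points are distinct, and $T_{j-1}\cup N_j\cup T_j$ is an embedded annulus. It contains all tiles of $N_j$, and their corners are identified as in the definition of $\sN$.

The core of this annulus is nontrivial, being isotopic to the loops at the ends of the chain. A simple closed curve in the annulus is therefore trivial exactly when it bounds a disc there. Thus $N_j$ contributes $\sN_{T_{j-1},T_j}$, and each intermediate tube contributes its entry of $\sT$. The sum over $r\geq2$ gives $\widehat\sN$.

As before, the topology outside the chain and the identifications among the corners of the other tiles are unaffected.
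\end{proof}

\subsection{Contacts of the boundary tiles}

A \emph{contact} is a vertex carrying at least two tile corners, and their number is its \emph{degree}. Cut the contour of each boundary tile at its root corner and at its corners at contacts. The pieces are called \emph{arcs}. Each arc lies in a single hole.

A \emph{rung} is a disc region whose hole consists of two arcs that meet at contacts at both ends. Boundary tiles are simple, so the two arcs belong to different tiles $i$ and $j$. Summing over their lengths gives $\sD(w_i,w_j)$.

Two rungs are consecutive if they meet at a contact of degree two that carries no root corner. A maximal sequence of consecutive rungs is a \emph{ladder}. All its rungs lie between the same two tiles. It cannot be cyclic, because these tiles have roots. The total weight of a ladder is
\begin{equation}\label{eq:ladder}
\frac{\sD(w_i,w_j)}{1-\sD(w_i,w_j)} .
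\end{equation}

For any other region $\rho$, let $\widetilde H_\rho$ be the sum of $H_\rho$ over the lengths of the arcs in its holes, with weight $w_i$ for each side of the $i$-th boundary tile. Suppose a hole has $p$ sides on marked tiles, and arcs on the boundary tiles $i_1,\dots,i_r$. Then $\widetilde H_\rho$ is obtained from $X_{h,b}$ by applying, in the variable of this hole, the linear map
\begin{equation}\label{eq:hole}
w^{\ell-1}\longmapsto w_{i_1}\cdots w_{i_r}\,\mathrm h_{\ell-p-r}(w_{i_1},\dots,w_{i_r}),
\end{equation}
and doing the same for every hole. Here $\mathrm h_m$ is the complete homogeneous symmetric polynomial, which is zero for $m<0$.

\begin{lemma}\label{lem:closure}
Rational series form a ring. It is closed under inversion of series with constant term $1$, under the specializations $w_i=0$, $w_i=w_j$, $u=0$ and $u=1$, under extraction of coefficients in the $w_i$, and under the maps~\eqref{eq:hole}.
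\end{lemma}

\begin{proof}
Closure under ring operations and inversion is clear. Put $\zeta_i=1/z_i$, and write a rational series as $Qf=P$, with $P,Q$ polynomials in $u,\alpha,R,t_3,\dots,t_d,\zeta_1,\dots,\zeta_n$. Each specialization is a restriction to one of the hyperplanes $\zeta_i=0$, $\zeta_i=\zeta_j$, $u=0$, $u=1$. If $Q$ vanishes on the hyperplane, so does $P$, and we cancel the linear factor. After finitely many steps we can restrict the identity.

Since $w(z)\in\K(z)$, the operations
\[
f\mapsto\frac{f(w)-f(0)}{w},\qquad f\mapsto\frac{f(w)-f(w')}{w-w'}
\]
preserve rationality. The first one gives extraction of coefficients, which is also the case $r=0$ of~\eqref{eq:hole}. For $r\geq1$, apply the first operation $p$ times and the second one $r-1$ times. This sends $w^{\ell-1}$ to $\mathrm h_{\ell-p-r}$ in $r$ independent variables. It remains to identify variables and multiply by $w_{i_1}\cdots w_{i_r}$.
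\end{proof}

\subsection{Skeletons}

\begin{definition}
The \emph{skeleton} of an admissible frame is obtained in three steps.
\begin{enumerate}
\item In each chain with $r\geq2$, erase everything between $T_0$ and $T_r$, and record that an erasure took place.
\item Replace each remaining run by one bigon, containing the first and last halves of the run with no contact between their inner corners.
\item Replace each ladder by one rung, and forget the lengths of all arcs.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:finite}
For given $g$, $n$ and $d$ there are finitely many skeletons.
\end{proposition}

\begin{proof}
Throughout the proof, ``bounded'' means bounded in terms of $g$, $n$ and $d$.

\emph{Step 1: a skeleton has a bounded number of loops.} Take an admissible frame with at least one loop. For a base vertex $v$, let $U_v$ be a regular neighborhood of its loops, together with all unpunctured disc cells adjacent to them. It has nonempty boundary because $n\geq1$. It is not a disc because its loops are nontrivial. So $\chi(U_v)\leq0$.

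The cells not absorbed in any $U_v$ also have $\chi\leq0$, with punctures taken into account. All these pieces are glued along circles, and their Euler characteristics add up to $2-2g-n$. Hence the pieces with $\chi<0$ have bounded number, bounded $|\chi|$, and a bounded number of boundary circles.

Let $v$ carry $r$ loops, and let $U_v$ contain $b$ bigons and $c$ other disc cells. No disc cell has just one side, so $2b+3c\leq2r$. Since $\chi(U_v)=1-r+b+c$, we obtain
\[
r-b\leq 3-3\chi(U_v).
\]
The number $r-b$ counts the maximal families of loops at $v$ that are joined by bigons. At most two loops of each family survive in the skeleton. So each vertex retains a bounded number of loops.

Suppose $\chi(U_v)=0$. Then $U_v$ is an annulus, its loops are parallel to the core, and consecutive ones bound bigons. If $v$ is not a bead, one of the two cells adjacent to $U_v$ is not a tube. That cell has $\chi<0$, or is a once-punctured disc, or is an annulus whose other end lies on some $U_{v'}$ with $\chi(U_{v'})<0$. Each case occurs a bounded number of times.

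Thus the number of base vertices that are not beads is bounded. Every chain ends on the outer loops of families at such vertices, so the number of chains is bounded. The beads of a chain leave at most two loops in the skeleton. This completes Step 1.

\emph{Step 2: a skeleton has a bounded number of contacts.} View the skeleton as a frame. An erased part is now an annular region, and a half whose partner was erased is a tile, with its loop as an extra side. We call all non-boundary tiles marked. By Step 1 the total number $M$ of tiles is bounded, and each marked tile has at most $d$ sides.

Let $a(\rho)$ be the number of sectors of a region $\rho$ at contacts. Euler's formula reads $2-2g=M-\sum_v(\deg v-1)+\sum_\rho\chi(\rho)$, where $v$ runs over the contacts. Since $\sum_\rho a(\rho)=\sum_v\deg v$, it can be rewritten as
\begin{equation}\label{eq:euler}
M+2g-2=\sum_v\Big(\frac{\deg v}2-1\Big)+\sum_\rho\Big(\frac{a(\rho)}2-\chi(\rho)\Big).
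\end{equation}
A disc or an annulus with $a=0$ occurs only if $\Sigma$ is a sphere with one or two tiles and no contacts. We set these two skeletons aside.

A disc with $a=1$ does not occur. Its hole would run along one tile between two distinct corners at the same vertex, giving a non-simple boundary tile or a trivial noose in the original frame.

So all terms in~\eqref{eq:euler} are nonnegative, and they vanish only for contacts of degree two and for discs with $a=2$. The other contacts and regions are therefore bounded in number, and they have bounded degree, bounded $a$, and bounded topology.

A disc with $a=2$ that is not a rung contains a side of a marked tile or a root corner, so there are boundedly many of these. Finally, since ladders were contracted, every contact of degree two carries a root corner or is adjacent to a region that is not a rung. Hence the number of contacts is bounded, and finitely many skeletons remain.
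\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We group the frames in~\eqref{eq:frames} by their skeleton $\Gamma$. A frame is recovered from $\Gamma$ by choosing the contents of the bigons, the erased parts and the ladders, and the lengths of the remaining arcs. These choices are independent of each other, by Lemmas~\ref{lem:runs} and~\ref{lem:chains} and because ladders involve no marked tile.

An automorphism of a frame that acts trivially on $\Gamma$ fixes the ends of every run, chain and ladder. It then fixes their successive tiles and corners, so it is the identity. Hence summing over frames with weight $1/|\Aut\,\Phi|$ is the same as summing over skeletons with weight $1/|\Aut\,\Gamma|$ and then over all choices. Using Lemmas~\ref{lem:runs} and~\ref{lem:chains} and Equation~\eqref{eq:ladder}, we obtain
\begin{equation}\label{eq:final}
\begin{aligned}
Y_{g,n}=\sum_\Gamma\frac1{|\Aut\,\Gamma|}\
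&\prod_{f}\frac{(u-1)s_{\deg f}}{\nu(f)}\ \prod_{\text{bigons}}\widehat\sB_{pq}\ \prod_{\text{erased parts}}\widehat\sN_{T,T'}\\
&\times\prod_{\text{rungs}}\frac{\sD(w_i,w_j)}{1-\sD(w_i,w_j)}\ \prod_{\text{other regions}}\widetilde H_\rho .
\end{aligned}
\end{equation}
Here $f$ runs over the marked tiles both of whose halves are present in $\Gamma$.

The sum is finite by Proposition~\ref{prop:finite}. Every factor is rational by Theorem~\ref{thm:FS} and Lemma~\ref{lem:closure}. Thus $Y_{g,n}$ is rational.

The coefficients in $w_1,\dots,w_n$ of the last two products are polynomials in finitely many $H_{h;k_1,\dots,k_b}$. The entries of $\sB$, $\sS$ and $\sT$ are polynomials in such series, $u$ and the $s_k$. By~\eqref{eq:BS}, \eqref{eq:N} and Cramer's rule, the entries of $\widehat\sB$ and $\widehat\sN$ require in addition only $\delta_1^{-1}$ and $\delta_2^{-1}$. The definitions of $\delta_1$ and $\delta_2$ do not involve $g$ or $n$. This proves the second assertion.
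\end{proof}

\section{Triangulations of the torus}\label{sec:example}

We illustrate the method on the smallest example. Nothing above depends on this section.

Let $s_3=s$, and let all other $s_k$ vanish. Then~\eqref{eq:st} and~\eqref{eq:aR} give
\[
s^2=\theta(1-2\theta)^2,\qquad R=\frac1{1-2\theta},\qquad \alpha=sR^2,\qquad w(z)=\frac1z-\frac{\alpha}{z^2},
\]
with $\theta=s\alpha$. By Theorem~\ref{thm:FS},
\[
H_{0;2}=R-\alpha^2,\quad H_{0;3}=\alpha(R-2\alpha^2),\quad H_{0;4}=\alpha^2(2R-5\alpha^2),\quad H_{0;1,1}=\alpha^2 .
\]

A triangle is simple exactly when none of its sides is a loop edge. It is therefore quicker here to mark loop edges instead of faces, and to work on the closed torus with weights $1/|\Aut|$. The proof of Proposition~\ref{prop:subst} applies to this case too. So the term with nothing marked is the genus one free energy of ordinary maps, which is $-\frac1{24}\log(1-4s^2R^3)$, see~\cite{ACKM93}.

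A family of parallel marked loops at one vertex has total weight $\sum_{r\geq1}(-1)^r(H_{0;2}-1)^{r-1}=-1/H_{0;2}$. After merging these families, there are three possibilities on the torus: a necklace of $r\geq1$ disjoint loops, two loops bounding a square, or three loops bounding two triangles. They have $2r$, $4$ and $6$ automorphisms, respectively. Hence the triangulations with simple faces are counted by
\[
-\frac1{24}\log(1-4s^2R^3)-\frac12\log\Big(1+\frac{H_{0;1,1}}{H_{0;2}}\Big)+\frac{H_{0;4}}{4H_{0;2}^2}-\frac{H_{0;3}^2}{6H_{0;2}^3}.
\]
Applying $3s\,\partial_s$ to root them, we find
\[
C_1=\frac{\theta^3\,(1+15\theta-45\theta^2)}{(1-3\theta)^4\,(1-6\theta)^2}=s^6+51\,s^8+\cdots .
\]
The terms in $s^2$ and $s^4$ cancel, as they must, because a simple triangle needs three vertices. The coefficient of $s^6$ counts the unique loopless triangulation of the torus with three vertices.

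\end{document}
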